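\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{thm}{section}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Does Symmetry Make a Chromatic Quasisymmetric Function $e$-Positive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Pappe and Salois asked which graphs have a symmetric chromatic quasisymmetric function (CQF), and whether every symmetric CQF is $e$-positive. We show that for oriented graphs the second question has a negative answer. There is a counterexample on five vertices, and there are counterexamples that are claw-free, highly connected, or of large girth. We also give general constructions of symmetric CQFs, which show that every oriented forest is an induced subgraph of a graph with symmetric CQF.

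Both questions were originally posed for acyclic orientations, where they remain open in general. We settle them there for all $2$-connected bipartite graphs: only the naturally oriented cycles have symmetric CQF. No orientation of a $3$-connected bipartite graph, acyclic or not, has symmetric CQF.
\end{abstract}

\maketitle

\section{Introduction}

Much of the recent work on graph colorings and symmetric functions concerns positivity in the elementary basis. An \textbf{oriented graph} $D=(V,E)$ is a finite simple graph with one direction chosen for each edge. Its \textbf{chromatic quasisymmetric function (CQF)} is
$$X_D(x;q)=\sum_{\substack{\kappa:V\to\N\\ \text{proper}}}q^{\asc(\kappa)}\prod_{v\in V}x_{\kappa(v)},$$
where $\N=\{1,2,\ldots\}$ and $\asc(\kappa)$ counts the edges $u\to v$ with $\kappa(u)<\kappa(v)$. Shareshian and Wachs \cite{SW} defined it for labeled graphs, which amount to acyclic orientations. Ellzey \cite{Ell} extended it to directed graphs; see also \cite{AP}. At $q=1$ it is Stanley's chromatic symmetric function \cite{Sta95}.

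\begin{example}
The directed triangle has CQF $3(q+q^2)e_3$, which is symmetric. For the graph $u\leftarrow w\to v$, the coefficients of $x_1x_2^2$ and $x_1^2x_2$ are $q^2$ and $1$, so its CQF is not symmetric. We call this graph and its reverse $u\to w\leftarrow v$ \textbf{forks}.
\end{example}

Hikita \cite{Hik} proved the Stanley--Stembridge conjecture \cite{Sta95,SS}, which gives $e$-positivity at $q=1$ for unit interval graphs. Vailaya \cite{Vai} extended this to proper circular arc graphs. The refinement conjectured by Shareshian and Wachs, that natural unit interval graphs have $e$-positive CQF, was recently proved in \cite{OAI}.

The symmetry behind these results has a local cause. Call $D$ \textbf{fork-free} if no induced subgraph is a fork. Every fork-free graph has symmetric CQF \cite{Ell,SW}, and few other examples are known. Ellzey and Wachs \cite{EW} proved symmetry and $e$-positivity for the \textbf{naturally oriented cycle}, which is the path $1\to2\to\cdots\to n$ together with the edge $1\to n$. Gillespie, Pappe and Salois \cite{GPS} extended the symmetry to their mixed mountain graphs. They also showed that a connected acyclic graph with symmetric CQF has a directed Hamiltonian path, which settles the cases of trees and cycles. They asked for further families, and posed the following.

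\begin{question}[{\cite[Question 1.3]{GPS}}]\label{q}
If a CQF is symmetric, must it be $e$-positive?
\end{question}

The setting of \cite{GPS} is that of acyclic orientations, and we study the question both there and for all oriented graphs. (One must exclude pairs of opposite edges, which are allowed in \cite{Ell}. Doubling every edge of a graph just multiplies its chromatic symmetric function by a power of $q$.) For oriented graphs the answer is no.

\begin{example}\label{ex:five}
Let $D$ be the path $1\to2\to3\to4\to5$ with the extra edges $2\to4$, $4\to1$ and $5\to2$. Then
$$X_D(x;q)=q^2(1+q)\left(q\,e_{311}-2q\,e_{32}+(1+6q+q^2)\,e_{41}+5(1+q)^2e_5\right).$$
\end{example}

Our first main result shows that the failure persists under strong hypotheses on the underlying graph.

\begin{thm}\label{thm:counter}
There are connected oriented graphs with symmetric CQF of each of the following kinds.
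\begin{enumerate}
\item For every odd $n\ge5$, an $(n-3)$-connected graph on $n$ vertices whose CQF is not Schur positive.
\item Planar bipartite graphs of arbitrarily large girth whose CQFs are not Schur positive.
\item A claw-free chordal graph whose CQF is not $e$-positive.
\end{enumerate}
In each case positivity already fails at $q=1$.
\end{thm}

These examples come from a global source of symmetry. Call a vertex \textbf{balanced} if its indegree equals its outdegree, and call a graph balanced if all of its vertices are. For a graph $R$ with a root $z$, let $D\circ R$ be the graph obtained by attaching a separate copy of $R$ to each vertex of $D$, identifying that vertex with the root of the copy. This is the rooted product of Godsil and McKay \cite{GM}.

\begin{thm}\label{thm:construct}
Let $R$ be a balanced oriented graph with a root $z$ such that $R-z$ is fork-free. Then $X_R(x;q)$ is symmetric. Moreover, $X_{D\circ R}(x;q)$ is symmetric whenever $X_D(x;q)$ is.
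\end{thm}

The construction can be iterated, which gives the following.

\begin{cor}\label{cor:universal}
Every oriented forest is an induced subgraph of an oriented graph with symmetric CQF. Every connected oriented graph with symmetric CQF is an induced subgraph of a connected oriented graph whose CQF is symmetric and not $e$-positive.
\end{cor}

Our last main result is a classification, and its first part concerns the original acyclic problem.

\begin{thm}\label{thm:bip}
Let $D$ be an orientation of a bipartite graph $G$.
\begin{enumerate}
\item If $G$ is $2$-connected and $D$ is acyclic, then $X_D(x;q)$ is symmetric if and only if $D$ is a naturally oriented cycle.
\item If $G$ is $3$-connected, then $X_D(x;q)$ is not symmetric.
\end{enumerate}
\end{thm}

Together with the $e$-positivity theorem of \cite{EW}, part (1) yields the following.

\begin{cor}
Question \ref{q} has a positive answer for all labelings of $2$-connected bipartite graphs.
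\end{cor}

We do not resolve Question \ref{q} for all acyclic orientations, since every counterexample above contains a directed cycle. Theorem \ref{thm:counter} does show that a positive answer there would have to use acyclicity.

\subsection{Outline}

Section \ref{sec:background} fixes notation and collects the known results that we use. Theorem \ref{thm:construct} is proved in Section \ref{sec:balanced}. In Section \ref{sec:nonpos} we deduce Theorem \ref{thm:counter} and Corollary \ref{cor:universal} and verify Example \ref{ex:five}. Section \ref{sec:bip} proves Theorem \ref{thm:bip}, and is independent of Sections \ref{sec:balanced} and \ref{sec:nonpos}.

\section{Notation and Background}\label{sec:background}

\subsection{Oriented graphs and colorings}

Connectivity, girth and independence refer to the underlying undirected graph. A graph is \textbf{$k$-connected} if it has more than $k$ vertices and stays connected after any $k-1$ or fewer vertices are deleted.

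\begin{definition}
For disjoint sets $S,T\subseteq V$, let $\omega(S,T)$ be the number of edges from $S$ to $T$ minus the number of edges from $T$ to $S$. We omit braces around single vertices. The \textbf{excess} $d(v)$ of a vertex is its outdegree minus its indegree, and
$$d(S)=\sum_{v\in S}d(v)=\omega(S,V\setminus S).$$
\end{definition}

We write $M_\alpha$ for the monomial quasisymmetric functions, and $m_\lambda$, $e_\lambda$, $s_\lambda$ for the monomial, elementary and Schur symmetric functions. Restricting to the variables $x_1,\ldots,x_N$ amounts to using only the colors in $[N]=\{1,\ldots,N\}$. A CQF is symmetric if and only if all of these restrictions are. We often suppress $q$ from the notation.

\subsection{Known symmetry results}

\begin{lem}[\cite{Ell,SW}]\label{lem:forkfree}
If $D$ is fork-free, then $X_D$ is symmetric.
\end{lem}

\begin{proof}
We recall the argument. Given a proper coloring, consider the subgraph induced by the colors $i$ and $i+1$. It has no triangles and no forks, so each of its vertices has at most one incoming and one outgoing edge. Its components are therefore directed paths and even directed cycles. Exchange $i$ and $i+1$ on each path with an odd number of vertices. This involution preserves $\asc$ and exchanges the multiplicities of the two colors.
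\end{proof}

\begin{thm}[{\cite[Corollary 4.11]{GPS}}]\label{thm:ham}
A connected acyclic oriented graph with symmetric CQF has a directed path through all of its vertices.
\end{thm}

\subsection{Obstructions to positivity}

A symmetric CQF is \textbf{$e$-positive} (resp.\ \textbf{Schur positive}) if its coefficients in the basis $e_\lambda$ (resp.\ $s_\lambda$) are polynomials in $q$ with nonnegative coefficients. The first property implies the second, and both pass to the specialization $q=1$. The \textbf{type} of a set partition is the list of its block sizes in decreasing order.

\begin{lem}[\cite{Sta98}]\label{lem:nice}
Suppose $X_D(x;1)$ is Schur positive and $V$ has a partition of type $\lambda$ into independent sets. Then it has such a partition of type $\mu$ for every $\mu\le\lambda$ in dominance order.
\end{lem}

\begin{lem}[\cite{Wol}]\label{lem:wolfgang}
Suppose $D$ is connected and $X_D(x;1)$ is $e$-positive. Then for every partition $\lambda$ of $|V|$, the set $V$ has a partition of type $\lambda$ whose blocks induce connected subgraphs.
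\end{lem}

\section{Symmetry of Balanced Graphs}\label{sec:balanced}

In this section we prove Theorem \ref{thm:construct}. The idea of shifting the colors cyclically comes from the cycle map that Gillespie, Pappe and Salois use for mountain graphs \cite[Section 5.1]{GPS}. On a balanced graph the shift preserves ascents without any rearrangement of the vertices.

\subsection{Rotating the colors}

\begin{lem}\label{lem:rotate}
Let $\kappa:V\to[N]$ be a proper coloring of a balanced graph $D$. Let $\kappa'$ be obtained by replacing the color $1$ by $N$ and lowering every other color by one. Then $\asc(\kappa')=\asc(\kappa)$. Consequently, the coefficient of $M_\alpha$ in $X_D$ is unchanged by cyclic rotations of $\alpha$.
\end{lem}

\begin{proof}
Let $S=\kappa^{-1}(1)$. The edges leaving $S$ cease to be ascents, the edges entering $S$ become ascents, and no other edge is affected. Hence $\asc(\kappa')=\asc(\kappa)-d(S)=\asc(\kappa)$. For the last statement, take $N$ to be the number of parts of $\alpha$.
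\end{proof}

Thus the CQF of a balanced graph is a cyclic quasisymmetric function in the sense of \cite{AGRR}. To get full symmetry we keep track of the color of one vertex.

\begin{definition}
Let $R$ be an oriented graph with root $z$. For $c\in[N]$, put
$$\Phi^R_c(x_1,\ldots,x_N)=\sum_{\kappa(z)=c}q^{\asc(\kappa)}\prod_v x_{\kappa(v)},$$
summed over the proper colorings of $R$ with colors in $[N]$. We call $(R,z)$ \textbf{transparent} if
$$\Phi^R_c(x_{\pi(1)},\ldots,x_{\pi(N)})=\Phi^R_{\pi(c)}(x_1,\ldots,x_N)$$
for all $N$, all $c\in[N]$ and all $\pi\in S_N$.
\end{definition}

Since $X_R(x_1,\ldots,x_N)=\sum_c\Phi^R_c$, a transparent rooted graph has symmetric CQF.

\begin{prop}\label{prop:apex}
If $R$ is balanced and $R-z$ is fork-free, then $(R,z)$ is transparent.
\end{prop}

\begin{proof}
Sort the colorings with $\kappa(z)=1$ by their first color class $S$. Writing $\mathrm{out}(S)$ for the number of edges leaving $S$, we get
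$$\Phi^R_1=\sum_{\substack{S\ni z\\ S\text{ independent}}}q^{\mathrm{out}(S)}x_1^{|S|}\,X_{R-S}(x_2,\ldots,x_N).$$
Each $R-S$ is an induced subgraph of $R-z$, so it is fork-free. By Lemma \ref{lem:forkfree}, $\Phi^R_1$ is symmetric in $x_2,\ldots,x_N$. Applying Lemma \ref{lem:rotate} $c-1$ times gives
$$\Phi^R_c(x_1,\ldots,x_N)=\Phi^R_1(x_c,x_{c+1},\ldots,x_N,x_1,\ldots,x_{c-1}).$$
So $\Phi^R_c$ is obtained from $\Phi^R_1$ by putting $x_c$ in the first position and the other variables, in any order, in the remaining positions. The substitution $x_i\mapsto x_{\pi(i)}$ therefore takes $\Phi^R_c$ to $\Phi^R_{\pi(c)}$.
\end{proof}

\begin{example}\label{ex:bouquet}
For $m\ge1$ and $\ell\ge3$, the \textbf{bouquet} $B_{m,\ell}$ consists of $m$ directed cycles of length $\ell$ that share a root $z$ and are otherwise disjoint. It is balanced, and deleting $z$ leaves disjoint directed paths. Hence it is transparent.
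\end{example}

Transparent graphs need not be balanced, and every fork-free graph gives rise to one.

\begin{prop}
Let $D=(V,E)$ be fork-free. Form $D^{(2)}$ by replacing each vertex $v$ by an edge $v'\to v''$, and each edge $u\to v$ by all four edges from $\{u',u''\}$ to $\{v',v''\}$. Form $R$ by adding a root $z$ with edges $z\to v'$ and $v''\to z$ for all $v\in V$. Then $(R,z)$ is transparent.
\end{prop}

\begin{proof}
The three vertices of an induced fork in $D^{(2)}$ would lie in three different pairs and give a fork in $D$. So $D^{(2)}$ is fork-free.

Fix $\kappa(z)=c$, and fix the unordered pair of colors on each $\{v',v''\}$. This determines the number of ascents on edges joining different pairs. The two ways of coloring the pair $v',v''$ give total weight $q+q^2$ on the directed triangle $z\to v'\to v''\to z$, whatever the three colors are. They give total weight $1+q$ on the edge $v'\to v''$ alone. Hence
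$$\Phi^R_c=q^{|V|}x_c\,X_{D^{(2)}}(x_1,\ldots,x_{c-1},x_{c+1},\ldots,x_N),$$
and Lemma \ref{lem:forkfree} finishes the proof.
\end{proof}

\subsection{Rooted products}

\begin{prop}\label{prop:graft}
Let $(R,z)$ be transparent.
\begin{enumerate}
\item If $X_D$ is symmetric, then so is $X_{D\circ R}$.
\item Let $(D,y)$ be transparent, and form $D'$ by attaching a copy of $R$ to every vertex of $D$ other than $y$. Then $(D',y)$ is transparent.
\end{enumerate}
\end{prop}

\begin{proof}
A proper coloring of $D\circ R$ is a proper coloring of $D$ together with an independent choice of extension to each copy of $R$, and the ascents add. Thus
$$X_{D\circ R}(x_1,\ldots,x_N)=X_D(\Phi^R_1,\ldots,\Phi^R_N).$$
Permuting the variables permutes the $\Phi^R_c$, which proves (1).

For (2), write $\Phi^D_c=x_cP_c$. The polynomials $P_c$ satisfy the same transformation rule as the $\Phi^D_c$, and the same decomposition of colorings gives $\Phi^{D'}_c=x_cP_c(\Phi^R_1,\ldots,\Phi^R_N)$. The substitution $x_i\mapsto x_{\pi(i)}$ turns this into
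$$x_{\pi(c)}P_c(\Phi^R_{\pi(1)},\ldots,\Phi^R_{\pi(N)})=x_{\pi(c)}P_{\pi(c)}(\Phi^R_1,\ldots,\Phi^R_N)=\Phi^{D'}_{\pi(c)},$$
as required.
\end{proof}

Propositions \ref{prop:apex} and \ref{prop:graft}(1) together prove Theorem \ref{thm:construct}.

\begin{remark}
These constructions cannot give new acyclic examples. Suppose $(R,z)$ were transparent, connected and acyclic, with at least one edge. Gluing three copies of $R$ at their roots gives rooted polynomials $(\Phi^R_c)^3/x_c^2$, so the result is again transparent, connected and acyclic. Deleting its root leaves at least three components, so it has no Hamiltonian path. This contradicts Theorem \ref{thm:ham}.
\end{remark}

\section{Nonpositivity of Certain Families of Graphs}\label{sec:nonpos}

We now combine the constructions above with the obstructions of Section \ref{sec:background}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
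(1) Delete the three edges of a triangle from $K_n$. The result is $(n-3)$-connected. Its degrees $n-1$ and $n-3$ are even, so following an Euler tour gives a balanced orientation. Let $D$ be any balanced orientation.

A proper coloring of $D$ has at most one color class with more than one vertex. All rearrangements of a composition with at most one part larger than $1$ are cyclic rotations of it. So $X_D$ is symmetric by Lemma \ref{lem:rotate}. There is a partition into independent sets of type $(3,1^{n-3})$, but none of type $(2,2,1^{n-4})$. By Lemma \ref{lem:nice}, $X_D(x;1)$ is not Schur positive.

(2) For $g\ge2$, the bouquet $B_{3,2g}$ is planar and bipartite of girth $2g$, and its CQF is symmetric by Example \ref{ex:bouquet}. Its unique bipartition has type $(3g,3g-2)$. So it has no partition into independent sets of type $(3g-1,3g-1)$, and Lemma \ref{lem:nice} applies again.

(3) Let $T$ be the directed triangle, rooted at any vertex, and let $D=T\circ T$. Then $X_D$ is symmetric by Theorem \ref{thm:construct}. The graph $D$ has nine vertices. All of its blocks are triangles, and each vertex lies in at most two of them, so it is chordal and claw-free.

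Suppose $V$ splits into connected parts of sizes $5$ and $4$. A connected set that meets an attached triangle but omits its root has at most two vertices. So each of the three attached triangles lies within a single part. Both sizes are then multiples of $3$, a contradiction. By Lemma \ref{lem:wolfgang}, $X_D(x;1)$ is not $e$-positive.
\end{proof}

\begin{example}
The graph of Example \ref{ex:five} is balanced, and its only nonadjacent pairs lie in $\{1,3,5\}$. It is therefore an instance of part (1) with $n=5$, and we can compute its coefficients by choosing the first color class.
\begin{itemize}
\item The class $\{1,3,5\}$ contributes three ascents and leaves one edge. So the coefficient of $m_{311}$ is $q^3(1+q)$.
\item A class of size two contributes two ascents. One such class leaves a transitive triangle, and the other two leave directed triangles. So the coefficient of $m_{2111}$ is $q^2(1+8q+8q^2+q^3)$.
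\item By Lemma \ref{lem:rotate}, the coefficient of $m_{11111}$ is five times the contribution of the colorings in which vertex $2$ comes first. This vertex contributes two ascents and leaves the star with edges $3\to4$, $4\to1$, $4\to5$. So the coefficient is $5q^2(2+10q+10q^2+2q^3)$.
\end{itemize}
The formula in Example \ref{ex:five} now follows from $e_5=m_{11111}$, $e_{41}=m_{2111}+5m_{11111}$, and
$$e_{32}=m_{221}+3m_{2111}+10m_{11111},\qquad e_{311}=m_{311}+2m_{221}+7m_{2111}+20m_{11111}.$$
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Every oriented forest is an induced subgraph of an oriented tree. So let $T$ be a rooted oriented tree of depth at most $h$ in which each vertex has at most $m$ children. Let $R_0$ be a single vertex, and form $R_{i+1}$ by attaching a copy of $R_i$ to every nonroot vertex of $B_{m,4}$. By Proposition \ref{prop:graft}(2), each $R_i$ is transparent and so has symmetric CQF.

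We embed $T$ in $R_h$, root to root, by induction on $h$. Send the $i$th child of the root to one of the two neighbors of the root on the $i$th cycle, choosing the one whose edge has the correct direction. Embed the subtree below that child in the copy of $R_{h-1}$ attached there. The children lie on different cycles, and each copy meets the rest of $R_h$ only in its root. So the image is an induced subgraph.

For the second statement, let $D$ be connected with $n$ vertices and symmetric CQF. By Theorem \ref{thm:construct}, $D\circ B_{3,4}$ has symmetric CQF. It is connected, has $10n$ vertices, and contains $D$ as an induced subgraph. Deleting the $n$ vertices of $D$ leaves $3n$ components of odd size, so it has no perfect matching. By Lemma \ref{lem:wolfgang} with $\lambda=(2^{5n})$, its CQF is not $e$-positive.
\end{proof}

\section{Nonsymmetry of Bipartite Graphs}\label{sec:bip}

In this section we prove Theorem \ref{thm:bip}. The nonsymmetry proofs in \cite{GPS} examine the colorings with the most ascents. We instead examine the colorings that use two colors outside one or two vertices, and we keep every power of $q$.

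\subsection{General identities}

It is convenient to center the grading. Put
$$Y_D=t^{-|E|}X_D(x;t^2)\qquad\text{and}\qquad\br{j}=t^j-t^{-j}\quad(j\in\mathbb{Z}).$$
Then $Y_D$ is symmetric if and only if $X_D$ is. A proper coloring with classes $C_1,\ldots,C_N$ contributes to $Y_D$ the power of $t$ with exponent $\sum_{i<j}\omega(C_i,C_j)$.

\begin{definition}
For a quasisymmetric function $f$, define $\partial f$ by
$$\partial f(x_1,\ldots,x_N)=[y]\big(f(y,x_1,\ldots,x_N)-f(x_1,\ldots,x_N,y)\big)$$
for all $N$, where $[y]$ extracts the coefficient of $y^1$.
\end{definition}

Clearly $\partial f=0$ when $f$ is symmetric. A vertex $v$ that is alone in the first color class contributes $t^{d(v)}$, and alone in the last class it contributes $t^{-d(v)}$. So for every oriented graph $D$,
\begin{equation}\label{eq:partial}
\partial Y_D=\sum_{v\in V}\br{d(v)}\,Y_{D-v}.
\end{equation}
Applying this identity twice gives the following.

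\begin{lem}\label{lem:twice}
Suppose $Y_D$ is symmetric and $D$ has exactly two unbalanced vertices $s$ and $r$, with $d(s)=k=-d(r)$. Put $j=k-\omega(s,r)$. Then
\begin{equation}\label{eq:twice}
\sum_{u\ne s,r}\omega(s,u)\,Y_{D-s-u}+\sum_{u\ne s,r}\omega(u,r)\,Y_{D-r-u}=2\,\frac{\br{j}}{\br{1}}\,Y_{D-s-r}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:partial}, we have $0=\br{k}(Y_{D-s}-Y_{D-r})$. Since $k\ne0$, it follows that $Y_{D-s}=Y_{D-r}$.

In $D-s$, the vertex $r$ has excess $-j$, and any other vertex $u$ has excess $\omega(s,u)\in\{0,\pm1\}$. In $D-r$, the vertex $s$ has excess $j$, and any other vertex $u$ has excess $-\omega(u,r)$. So \eqref{eq:partial} gives
\begin{align*}
\partial Y_{D-s}&=\br{1}\sum_{u\ne s,r}\omega(s,u)\,Y_{D-s-u}-\br{j}\,Y_{D-s-r},\\
\partial Y_{D-r}&=-\br{1}\sum_{u\ne s,r}\omega(u,r)\,Y_{D-r-u}+\br{j}\,Y_{D-s-r}.
\end{align*}
Equating the two expressions proves the lemma.
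\end{proof}

\subsection{Bipartite graphs without a cut vertex}

For the rest of the paper, $D$ is an orientation of a $2$-connected bipartite graph with parts $A$ and $B$. We name the parts so that
$$k:=\omega(A,B)=d(A)=-d(B)\ge0.$$

\begin{lem}\label{lem:flow}
Suppose $Y_D$ is symmetric. If $k=0$, then $D$ is balanced. If $k>0$, then $D$ has exactly two unbalanced vertices, namely some $s\in A$ with $d(s)=k$ and some $r\in B$ with $d(r)=-k$.
\end{lem}

\begin{proof}
We compare $[y]Y_D(y,1,1)$ with $[y]Y_D(1,y,1)$. Let $v$ be the single vertex whose color has weight $y$. Since $D-v$ is connected, the other two color classes are $A\setminus\{v\}$ and $B\setminus\{v\}$ in some order. For $v\in A$, the exponents of $t$ are as follows.
\begin{center}
\begin{tabular}{c|cc|cc}
classes & $(v,A-v,B)$ & $(v,B,A-v)$ & $(A-v,v,B)$ & $(B,v,A-v)$\\
\hline
exponent & $k$ & $2d(v)-k$ & $k$ & $-k$
\end{tabular}
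\end{center}
For $v\in B$ we exchange $A$ with $B$ and $k$ with $-k$. Symmetry therefore gives
$$\sum_{v\in A}t^{2d(v)-k}+\sum_{v\in B}t^{2d(v)+k}=|A|\,t^{-k}+|B|\,t^{k}.$$
There is no cancellation on the left, so every exponent there is $\pm k$. Hence $d(v)\in\{0,k\}$ for $v\in A$, and $d(v)\in\{0,-k\}$ for $v\in B$. The lemma follows because $d(A)=k$ and $d(B)=-k$.
\end{proof}

\begin{lem}\label{lem:small}
Suppose $Y_D$ is symmetric and $k>0$, and let $s,r$ be as in Lemma \ref{lem:flow}. If $D$ is acyclic or $3$-connected, then $k-\omega(s,r)\le1$.
\end{lem}

\begin{proof}
Put $j=k-\omega(s,r)$. We may assume $j\ge1$. We will evaluate \eqref{eq:twice} in two variables, both equal to $1$.

For $a\in A$ and $b\in B$, the graph $D-a-b$ has two \textbf{standard} colorings, with classes $A-a$ and $B-b$ in either order. They contribute $t^w+t^{-w}$ to $Y_{D-a-b}(1,1)$, where
$$w=\omega(A-a,B-b)=k-d(a)+d(b)+\omega(a,b).$$
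If $D-a-b$ is connected, it has no other proper colorings with two colors.

Consider the right side of \eqref{eq:twice}. The graph $D-s-r$ is connected. This is clear if $D$ is $3$-connected. If $D$ is acyclic, it has a directed Hamiltonian path by Theorem \ref{thm:ham}. The ends of this path are a source and a sink, so they are $s$ and $r$, and the rest of the path spans $D-s-r$. For $(a,b)=(s,r)$ we have $w=-j$. So the right side evaluates to
$$2\,\frac{\br{j}}{\br{1}}\,(t^j+t^{-j})=2\left(t^{2j-1}+t^{2j-3}+\cdots+t^{1-2j}\right),$$
in which the coefficient of $t$ is $2$.

On the left side, each nonzero term deletes two adjacent vertices, one balanced and the other equal to $s$ or $r$. For such a pair $w=\pm1$. We also have
$$\sum_{u\ne s,r}\omega(s,u)=\sum_{u\ne s,r}\omega(u,r)=j.$$
So the standard colorings contribute $2j(t+t^{-1})$ in total. If $D$ is $3$-connected, there are no other colorings. If $D$ is acyclic, then $s$ is a source and $r$ is a sink, so all the factors $\omega(s,u)$ and $\omega(u,r)$ are nonnegative. Any other colorings then contribute nonnegative coefficients. In both cases the coefficient of $t$ on the left is at least $2j$, and so $j\le1$.
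\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}(1)]
Naturally oriented cycles have symmetric CQF by \cite{EW}. Conversely, suppose $D$ is acyclic and $X_D$ is symmetric. By Theorem \ref{thm:ham}, we may number the vertices along a directed path $1\to2\to\cdots\to n$. Every edge then points from a smaller vertex to a larger one.

Since $D$ is $2$-connected, $d(1)\ge2$ and $d(n)\le-2$. By Lemma \ref{lem:flow}, $k=d(1)\ge2$ and the vertices $2,\ldots,n-1$ are balanced. Lemma \ref{lem:small} now forces $k=2$ and $\omega(1,n)=1$, so $1\to n$ is an edge.

For $1\le i<n$, the number of edges from $[i]$ to its complement is $d([i])=2$. The edges $i\to i+1$ and $1\to n$ account for both. Every edge of $D$ leaves some set $[i]$, so there are no further edges, and $D$ is a naturally oriented cycle.
\end{proof}

\subsection{The \texorpdfstring{$3$}{3}-connected case}

The lemmas above do not exclude balanced orientations. To handle these as well, we exchange two pairs of colors at once.

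\begin{lem}\label{lem:edges}
If $D$ is $3$-connected and $Y_D$ is symmetric, then $|E|=k^2$.
\end{lem}

\begin{proof}
By symmetry, the coefficient of $yy'$ in
$$Y_D(1,y,1,y')-Y_D(y,1,1,y')-Y_D(1,y,y',1)+Y_D(y,1,y',1)$$
is zero. This coefficient is a sum over the ordered partitions $(P,\{v\},Q,\{w\})$ of $V$ into independent sets, where $v$ has weight $y$ and $w$ has weight $y'$. Each such partition contributes
$$t^{\omega(P\cup\{v\},\,Q\cup\{w\})}\,\br{\omega(P,v)}\,\br{\omega(Q,w)}.$$
Dividing by $\br{1}^2$ and setting $t=1$, we find that $\sum\omega(P,v)\,\omega(Q,w)=0$.

Since $D-v-w$ is connected, $P$ and $Q$ are its two parts. A term can be nonzero only if $v$ is on the side opposite $P$ and $w$ is on the side opposite $Q$. Thus one of $v,w$ is a vertex $a\in A$ and the other is a vertex $b\in B$, and the two assignments give equal terms. Therefore
\begin{align*}
0&=\sum_{a\in A,\,b\in B}\omega(B-b,a)\,\omega(A-a,b)\\
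&=\sum_{a\in A,\,b\in B}\big(\omega(a,b)-d(a)\big)\big(-\omega(a,b)-d(b)\big)\\
&=-|E|+\sum_{v\in V}d(v)^2-k^2.
\end{align*}
The last step uses $\sum_b\omega(a,b)=d(a)$, $\sum_a\omega(a,b)=-d(b)$ and $d(A)d(B)=-k^2$. By Lemma \ref{lem:flow}, $\sum_vd(v)^2=2k^2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}(2)]
Suppose $X_D$ is symmetric. Then $k\le2$ by Lemma \ref{lem:small}, so $|E|\le4$ by Lemma \ref{lem:edges}. But a $3$-connected bipartite graph has minimum degree at least three, so it has at least three vertices in each part and at least nine edges. This is a contradiction.
\end{proof}

\end{document}
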